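\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\p}{{\mathbb P}}
\newcommand{\e}{{\mathbb E}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\D}{{\mathrm d}}
\newcommand{\ep}{\varepsilon}
\newcommand{\n}{{(n)}}
\newcommand{\X}{{\widehat X}}
\newcommand{\oV}{{\overline V}}
\newcommand{\uV}{{\underline V}}
\newcommand{\cd}{\stackrel{d}{\to}}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Discretized two-sided reflection: an elementary proof]
{Discretized two-sided reflection of a L\'evy process:\\
an elementary proof of the limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
When a L\'evy process reflected at two barriers is simulated on a grid of
mesh $1/n$, the rescaled errors in its terminal value and in the two
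regulators have weak limits, identified by Asmussen and Ivanovs. Their proof
rests on a functional limit theorem for the process seen from its supremum.
We prove their theorem in full, including mixing and the irregular cases,
from textbook facts. The main tool is a rearrangement of increments due to
Feller. Applied at two different meshes, it bounds the error at an extremum
from above and from below by errors made over a fixed number of steps.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a L\'evy process whose paths are not monotone, and fix
$x\in[0,1]$. Reflection at the barriers $0$ and $1$ produces the process
\[Y_t=x+X_t+L_t-U_t\in[0,1],\]
where the regulators $L,U$ are non-decreasing, right-continuous and start
at~$0$, and the measures $\D L,\D U$ are carried by $\{Y=0\}$ and $\{Y=1\}$,
respectively. The same operation applied to the random walk $(X_{i/n})$
gives
\[Y^\n_i=x+X_{i/n}+L^\n_i-U^\n_i,\qquad i=0,\ldots,n,\]
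so that each step adds an increment of $X$ and projects the result onto
$[0,1]$. Asmussen and Ivanovs~\cite{AI} found the limit laws of the errors
$Y_1-Y^\n_n$, $L_1-L^\n_n$ and $U_1-U^\n_n$. This note gives a simpler proof
of their theorem.

The proof in~\cite{AI} reduces the problem to the difference between the
supremum of $X$ and its maximum over the grid, and most of the difficulty
lies in the limit theorem quoted for that difference. It is due to Asmussen,
Glynn and Pitman~\cite{AGP} for Brownian motion and to Ivanovs~\cite{I} in
general, with a correction in an appendix of~\cite{BI}. The method is to
split the path at its supremum, prove an invariance principle for L\'evy
processes conditioned to stay positive or negative, strengthen it to mixing
convergence, and then pass from the functional limit to the maximum over the
whole grid. Ivanovs and Th{\o}stesen~\cite{IT} later gave a short proof of
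the invariance principle for oscillating limits, based on Bertoin's
construction~\cite{B93} of the conditioned processes.

We use none of these limit theorems, and argue as follows. Cut a time
interval into equal cells, and repeatedly discard the cell at the end where
$X$ is lower. The remaining window always contains a highest grid point, and
the path in it still has the law of~$X$. If the cells are those of the
simulation grid, the grid maximum is kept and the error can only decrease.
If the cells are much finer, the supremum is essentially kept and the error
can only increase. Stopping at a window of length $m/n$ gives two bounds,
which meet as $n\to\infty$ and then $m\to\infty$. The exception is a process
whose small-time limit is monotone; there the lower bound comes from Sparre
Andersen's identity instead.

The discarding rule is the induction step of Feller's combinatorial
lemma~\cite[XII.8, Lemma~3]{F}, which also underlies~\cite{B93}. Pitman and
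Tang~\cite[\S3.1]{PT} use the resulting monotonicity for the extreme order
statistics of a fixed random walk, and theirs is the closest argument we
know. What is added here is the use of two meshes to squeeze the error,
together with a direct proof of mixing. The accounting of errors between
barrier switches and the passage from random to deterministic intervals are
ideas from~\cite{AI}; we supply complete proofs of both.

As in~\cite{AI}, let $\rho^\n_L$ and $\rho^\n_U$ be the last steps at which
$L^\n$ and $U^\n$ increase, with value $0$ if there is no such step. Let
$N^\n$ be the length of a longest sequence of steps at which the two
regulators increase in turn.

\section{The main result}
Throughout we assume that there are $a_\ep>0$ and a random variable $\X_1$,
not a.s.\ zero, such that
\begin{equation}\label{eq:zoom}
X_\ep/a_\ep\cd\X_1\qquad\text{as }\ep\downarrow0.
\end{equation}
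This assumption has two standard consequences. First,
$(X_{\ep t}/a_\ep)_{t\ge0}$ converges in the Skorokhod space to a L\'evy
process $\X$, see~\cite[Thm.~15.17]{K}. Second, by convergence of types,
$\X$ is self-similar with an index $1/\alpha$. So $\X$ is a Brownian motion,
a non-zero drift or a strictly stable process, and $\p(\X_1=0)=0$. Note that
\eqref{eq:zoom} excludes driftless compound Poisson processes, and that $\X$
itself satisfies~\eqref{eq:zoom} with $a_\ep=\ep^{1/\alpha}$.

Let $\Upsilon$ be uniform on $[0,1]$ and independent of $\X$, and put
\[\uV_m=\sup_{[0,m]}\X-\max_{i=0,\ldots,m}\X_i,\qquad
\oV_m=\sup_{[0,m]}\X-\max_{i=0,\ldots,m-1}\X_{\Upsilon+i}.\]
We shall see that $\oV_m$ has a weak limit $V$ as $m\to\infty$.
Section~\ref{sec:V} checks that this is the variable called $V$
in~\cite{AI,I}. Let $V_1,V_2,\ldots$ be independent copies of it.

The process $X$ is \emph{regular} for an open half line if it a.s.\ visits
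that half line at arbitrarily small times. For the irregular case we need
the event
\[S^\n=\bigl\{\text{no }i\in[1,n-1]\text{ has }Y^\n_{i-1}=0,\ Y^\n_i=1
\text{ and }Y^\n_j<1\text{ for all }i<j\le n_i\bigr\},\]
where $n_i$ is the first $j>i$ with $Y^\n_j=0$ or $j=n$.

\begin{theorem}[Asmussen and Ivanovs~\cite{AI}]\label{thm:main}
Suppose that~\eqref{eq:zoom} holds and $X$ is regular for $(0,\infty)$ and
for $(-\infty,0)$. Then, as $n\to\infty$,
\begin{align}
\label{eq:YL}
\frac{Y_1-Y^\n_n}{a_{1/n}}\ \Big|\ \{\rho^\n_L>\rho^\n_U\}&\cd V,\\
\label{eq:YU}
\frac{Y_1-Y^\n_n}{a_{1/n}}\ \Big|\ \{\rho^\n_U>\rho^\n_L\}&\cd -V,
\end{align}
and, for $x\in(0,1)$ and $k\ge1$,
\begin{align}
\label{eq:RL}
\frac{(L_1-L^\n_n,\,U_1-U^\n_n)}{a_{1/n}}\ \Big|\
\{N^\n=k,\rho^\n_L>\rho^\n_U\}
&\cd\Bigl(\sum_{j=1}^kV_j,\sum_{j=1}^{k-1}V_j\Bigr),\\
\label{eq:RU}
\frac{(L_1-L^\n_n,\,U_1-U^\n_n)}{a_{1/n}}\ \Big|\
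\{N^\n=k,\rho^\n_U>\rho^\n_L\}
&\cd\Bigl(\sum_{j=1}^{k-1}V_j,\sum_{j=1}^{k}V_j\Bigr).
\end{align}
When $X$ is irregular for $(0,\infty)$, the same limits hold with
$\{Y^\n_n\ne0\}$ added to the conditions in~\eqref{eq:YL}
and~\eqref{eq:RL}, and $S^\n$ added to those in~\eqref{eq:RL}
and~\eqref{eq:RU}. When $X$ is irregular for $(-\infty,0)$, the two barriers
exchange roles. All the limits are mixing~\cite{R}: they are unchanged by
further conditioning on a fixed event $B$.
\end{theorem}

The proof shows that the probability of each conditioning event, intersected
with $B$, converges. As usual, a conditional limit is asserted when this
limiting probability is positive.

\section{Proof of the main result}
Call $t$ a \emph{maximizer} on a compact interval $I$ if
$X_{t_l}\to\sup_IX$ for some sequence $t_l\to t$ in $I$, and define
minimizers likewise. A \emph{rational interval} is a non-degenerate compact
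subinterval of $[0,\infty)$ with rational ends. We use two basic properties
of L\'evy processes other than driftless compound Poisson processes,
see~\cite[Ch.~VI]{B96}.
\begin{itemize}
\item[(F1)] Almost surely $X$ is continuous at rational times, and has
exactly one maximizer and one minimizer on each rational interval.
\item[(F2)] $X$ is regular for at least one half line.
\end{itemize}
For fixed $t$, both $X_{t+s}-X_t$ and $X_t-X_{(t-s)-}$ have the law of $X$
as processes in~$s$. So if $X$ is regular for $(0,\infty)$, then a.s.\ no
rational interval has its maximizer at the left end or its minimizer at the
right end; symmetrically for $(-\infty,0)$. In particular, by~(F2), a.s.\ no
rational $t>0$ is a point of local extremum.

\medskip
For $W=[s,t]$ write $X^W=(X_{s+h}-X_s)_{0\le h\le t-s}$. Let a deterministic
interval $I$ be cut into $\ell$ cells of length $\eta$. We \emph{trim} it by
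setting $W_\ell=I$ and, when $W_k=[s,t]$ and $k\ge2$,
\[W_{k-1}=\begin{cases}[s+\eta,t]&\text{if }X_s<X_t,\\
[s,t-\eta]&\text{otherwise.}\end{cases}\]

\begin{lemma}\label{lem:trim}
For $1\le k\le\ell$ the following hold.
\begin{itemize}
\item[(i)] The maximum of $X$ over the cell endpoints in $I$ is attained
in $W_k$.
\item[(ii)] $X^{W_k}$ has the law of $X^{[0,k\eta]}$.
\item[(iii)] Let $F$ be a measurable functional and
$G=g(X_{s_1},\ldots,X_{s_p})$, both with values in $[0,1]$. For every
integer $1\le d\le\ell/k$,
\[\bigl|\operatorname{cov}(F(X^{W_k}),G)\bigr|\le d^{-1/2}
+\p(\text{some $s_i$ is interior to }W_{dk}).\]
\end{itemize}
\end{lemma}
\begin{proof}
(i) The endpoint which is discarded is no higher than the one which is kept.

(ii) The path $X^I$ consists of $\ell$ i.i.d.\ pieces. Move the first piece
to the last place if the total increment is positive, and do nothing
otherwise. The total increment is invariant under permutations, so the new
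sequence has the same law as the old one. Its first $\ell-1$ pieces form
$X^{W_{\ell-1}}$, and the last is the discarded one. Let $\xi_j$ be the
piece discarded from $W_j$. By induction,
\begin{equation}\label{eq:iid}
\text{the $k$ pieces of $X^{W_k}$ and $\xi_{k+1},\ldots,\xi_\ell$ are
i.i.d.\ copies of $X^{[0,\eta]}$.}
\end{equation}

(iii) Let $\mathcal G$ be generated by the increment $D$ of $X$ over
$W_{dk}$, the pieces $\xi_j$ with $j>dk$, and the increments of $X$ before
and after $I$. Adding the pieces back one by one, we recover the increments
over $W_{dk+1},\ldots,W_\ell$, and their signs tell from which end each
piece was taken. Hence $W_{dk}$ is $\mathcal G$-measurable, and so is
\[G'=G\,\mathbf 1\{\text{no $s_i$ is interior to }W_{dk}\}.\]
By~\eqref{eq:iid}, the pair $(X^{W_k},D)$ is independent of the other
generators of $\mathcal G$ and has the law of $(X^{[0,k\eta]},X_{dk\eta})$.
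Thus $\e[F(X^{W_k})\mid\mathcal G]$ has the law of
$\e[F(X^{[0,k\eta]})\mid X_{dk\eta}]$. By exchangeability, in the latter we
may replace $F(X^{[0,k\eta]})$ by the average of $F$ over the $d$
consecutive blocks of length $k\eta$. The blocks are independent, so this
conditional expectation has variance at most $1/d$. Therefore the covariance
with $G'$ is at most $d^{-1/2}$ in absolute value, while that with $G-G'$ is
at most $\p(G\ne G')$.
\end{proof}

The next lemma is needed only for monotone $\X$. It uses Sparre Andersen's
identity~\cite[XII.8]{F}: for a random walk $Z$ with $Z_0=0$, the number of
positive terms among $Z_0,\ldots,Z_i$ has the same law as the index of the
first maximum of these terms.

\begin{lemma}\label{lem:gap}
Let $M_0\ge\cdots\ge M_\ell$ be the ordered values of a random walk
$Z_0=0,Z_1,\ldots,Z_\ell$, and let $\gamma=\p(Z_1>0)$. For $j\le\ell$ and
measurable $f$ with values in $[0,1]$,
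\[\e f(M_0-M_j)\ge\e f(-Z_j)-2j\gamma.\]
\end{lemma}
\begin{proof}
Call $i$ a record if $Z_i$ exceeds all earlier values. Let $p_i$ be the
probability of this, and $q_i=\p(Z_0,\ldots,Z_i\le0)$. The first maximum of
$Z_0,\ldots,Z_i$ is at $l$ with probability $p_lq_{i-l}$, so
$\sum_{l=0}^ip_lq_{i-l}=1$.

For $i\le\ell-j$ let $A_i$ be the event that $i$ is a record, the next $j$
steps are non-positive, and no value after time $i+j$ exceeds $Z_{i+j}$. On
$A_i$ the first maximum is at $i$, so these events are disjoint. By
independence and $\sum_ip_iq_{\ell-j-i}=1$,
\[\sum_i\e[f(Z_i-Z_{i+j});A_i]=\e[f(-Z_j);Z_0\ge\cdots\ge Z_j]
\ge\e f(-Z_j)-j\gamma.\]
On $A_i$ we have $M_0-M_j=Z_i-Z_{i+j}$, unless the record preceding $i$ is
higher than $Z_{i+j}$. In that case it is exceeded by exactly $l$ later
values for some $1\le l\le j$. By Sparre Andersen's identity, the
probability that some record is exceeded by exactly $l$ later values is at
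most $\sum_{h=0}^{\ell-l}p_hp_lq_{\ell-h-l}=p_l$. Finally $p_l\le\gamma$,
because a record is reached by a positive step.
\end{proof}

We now treat a single extremum. For an interval $I$ of length at least $1/n$
let
\[e_n(I,u)=\sup_IX-\max\{X_t:t\in I,\ nt+u\in\Z\},\qquad e_n(I)=e_n(I,0).\]
The following limit is the result of~\cite{I} on which~\cite{AI} relies. In
its statement and proof $X$ is any L\'evy process
satisfying~\eqref{eq:zoom}, monotone or not.

\begin{proposition}\label{prop:sup}
The variables $\oV_m$ have a weak limit $V$, whose law is the same for $\X$
and $-\X$. Let $J$ be a rational interval, and $C_J$ the event that the
maximizer on $J$ is an interior point. For every event $B\subset C_J$ and
every bounded continuous $f$,
\[\e[f(e_n(J)/a_{1/n});B]\to\e f(V)\,\p(B).\]
\end{proposition}
\begin{proof}
It suffices to consider non-decreasing Lipschitz functions
$f:\mathbb R\to[0,1]$. Put
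\[f_n(y)=f(y/a_{1/n}),\qquad \Phi_n(I)=\int_0^1f_n(e_n(I,u))\,\D u,\qquad
v=\inf_m\e f(\oV_m).\]
The integrand has period one in $u$, so $\Phi_n(I)$ is a functional of $X^I$
which does not involve the location of $I$. Since $\X$ has no fixed jump
times, the continuous mapping theorem gives, for fixed $m$,
\begin{equation}\label{eq:fixed}
\e\Phi_n([0,m/n])\to\e f(\oV_m),\qquad
\e f_n(e_n([0,m/n]))\to\e f(\uV_m).
\end{equation}
Let $J_n$ be the largest interval with ends in $\Z/n$ such that both $J_n$
and $J_n+1/n$ lie in~$J$. By right-continuity and (F1), the maximum of $X$
over $J_n\cap\Z/n$ tends to $\sup_JX$. Moreover, any points of $J$ along
which $X$ tends to $\sup_JX$ converge to the maximizer. Below, $G=g(X)$ is a
measurable function of the path with values in $[0,1]$.

\smallskip
\emph{Step 1: the grid may be shifted.} If $G=0$ a.s.\ off $C_J$, then
\begin{equation}\label{eq:shift}
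\e[f_n(e_n(J))G]-\e[\Phi_n(J_n)G]\to0.
\end{equation}
Indeed, let $\theta_sX=X_{s+\cdot}-X_s$. For $u\in[0,1]$, stationarity of
increments gives
\[\e[f_n(e_n(J_n,u))g(X)]=\e[f_n(e_n(J_n+u/n))g(\theta_{u/n}X)].\]
On $C_J$ we have $e_n(J_n+u/n)=e_n(J)$ for large $n$, because the supremum
and the grid maximum are both found near the maximizer. Also
$g(\theta_sX)\to g(X)$ in $L^1$ as $s\downarrow0$: this is clear for
continuous functions of finitely many coordinates, and extends by density
since $\theta_sX$ has the law of $X$. Integration over $u$
yields~\eqref{eq:shift}.

\smallskip
\emph{Step 2: the upper bound.} We show that for every $G$
\begin{equation}\label{eq:upper}
\limsup_n\e[\Phi_n(J_n)G]\le v\,\e G.
\end{equation}
By approximation in $L^1$ we may assume that $G$ depends on $X$ at finitely
many rational times $s_i$. Choose integers $r=r_n$ so large that
$e_{rn}(J_n)/a_{1/n}\to0$ in probability; this is possible because
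$e_{rn}(J_n)\to0$ a.s.\ as $r\to\infty$ for fixed $n$. Fix $m$, trim $J_n$
with $\eta=1/(rn)$, and let $W=W_{rm}$, a window of length $m/n$.
Lemma~\ref{lem:trim}(i) gives $\sup_{J_n}X\le\sup_WX+e_{rn}(J_n)$, and so
\[e_n(J_n,u)\le e_n(W,u)+e_{rn}(J_n)\qquad\text{for all }u.\]
Hence $\e[\Phi_n(J_n)G]\le\e[\Phi_n(W)G]+o(1)$.

Take $d=\lfloor\sqrt n\rfloor$. The window $W_{drm}$ has length $dm/n\to0$,
so by Lemma~\ref{lem:trim}(i) it shrinks to the maximizer on $J$. That point
is irrational or an end of $J$, so eventually no $s_i$ is interior to
$W_{drm}$. By Lemma~\ref{lem:trim}(ii),(iii) and~\eqref{eq:fixed},
$\e[\Phi_n(W)G]\to\e f(\oV_m)\,\e G$. As $m$ is arbitrary,
\eqref{eq:upper} follows.

\smallskip
\emph{Step 3: existence of $V$.} Apply~\eqref{eq:upper} to $\X$ in place of
$X$, with $J=[0,1]$ and $G=1$. By self-similarity it reads
$\limsup_n\e f(\oV_{n-1})\le v$. Thus $\e f(\oV_m)\to v\le\e f(\oV_1)$ for
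each $f$ in our class. The inequality gives tightness, so $\oV_m\cd V$ for a
finite $V$, and $v=\e f(V)$. Time reversal shows that $\e\Phi_n(I)$ is the
same for $X$ and $-X$. By~\eqref{eq:fixed}, so is the law of~$V$.

\smallskip
\emph{Step 4: the lower bound.} We show that
\begin{equation}\label{eq:lower}
\liminf_n\e\Phi_n(J_n)\ge v.
\end{equation}
Suppose first that $\X_1$ takes both signs with positive probability.
By~\eqref{eq:zoom} and Blumenthal's zero-one law, $X$ and $\X$ are regular
for both half lines. So~\eqref{eq:shift} applies to both with $G=1$. This
time trim $J_n$ with $\eta=1/n$. By Lemma~\ref{lem:trim}(i),
$e_n(J)=e_n(J_n)\ge e_n(W_m)$ for large $n$. Therefore~\eqref{eq:shift},
Lemma~\ref{lem:trim}(ii) and~\eqref{eq:fixed} give
\[\liminf_n\e\Phi_n(J_n)\ge\e f(\uV_m).\]
For $\X$ on $[0,1]$, relation~\eqref{eq:shift} says that
$\e f(\uV_m)-\e f(\oV_{m-1})\to0$. So the right side tends to $v$ as
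$m\to\infty$.

Otherwise $\X$ is monotone, and by the symmetry in Step~3 we may take it to
be decreasing. Then $\X_1<0$ a.s., so $\p(X_\ep>0)\to0$. Fix an integer $r$.
The grids with shifts $u+j/r$, $0\le j<r$, partition a grid of mesh
$1/(rn)$. Let $M_0\ge M_1\ge\cdots$ be the values of $X$ on this finer grid
in $J_n$. The $r$ grid maxima, listed in decreasing order, are at most
$M_0,\ldots,M_{r-1}$, and so
\[\sum_{j<r}f_n(e_n(J_n,u+j/r))\ge\sum_{j<r}f_n(M_0-M_j).\]
Take expectations, apply Lemma~\ref{lem:gap} and integrate over $u$:
\[\e\Phi_n(J_n)\ge\frac1r\sum_{j<r}\e f_n(-X_{j/(rn)})
-2r\,\p(X_{1/(rn)}>0).\]
As $n\to\infty$ and then $r\to\infty$, the right side tends to
$\e f(-\X_\Upsilon)=\e f(\oV_1)\ge v$. This proves~\eqref{eq:lower}.

\smallskip
Now~\eqref{eq:upper} for $G$ and $1-G$, together with~\eqref{eq:lower},
gives $\e[\Phi_n(J_n)G]\to v\,\e G$. Take $G=\p(B\mid X)$ and
use~\eqref{eq:shift}.
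\end{proof}

We turn to the reflection, and regard $\D L,\D U$ as measures on $[0,1]$.
Say that $L$ is \emph{active} at $t$ if $\D L$ charges $[t,t+\delta)$ for
every $\delta>0$. By right-continuity we then have $Y_t=0$, and $\D U$
vanishes on some $[t,t+\delta)$. The symmetric statements hold for $U$. Let
$\tau_1$ be the first time at which a regulator is active, and $\tau_{j+1}$
the first time after $\tau_j$ at which the other one is active. The values
$Y_{\tau_j}$ alternate between $0$ and $1$, so there are finitely many such
times $\tau_1<\cdots<\tau_N$. Also $\tau_N<1$, since there is no jump at
time~$1$. These times partition $[0,1]$ into
\[I_0=[0,\tau_1),\quad I_1=[\tau_1,\tau_2),\quad\ldots,\quad
I_N=[\tau_N,1],\]
with $I_0=[0,1]$ if $N=0$. For $j\ge1$ call $I_j$ a \emph{lower} or an
\emph{upper phase} according as $L$ or $U$ is active at $\tau_j$, and put,
respectively,
\[\Delta^\n_j=\min_{I_j\cap\Z/n}X-\inf_{I_j}X\qquad\text{or}\qquad
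\Delta^\n_j=\sup_{I_j}X-\max_{I_j\cap\Z/n}X.\]
Let $\Delta^\n_0=0$, and note that $\Delta^\n_j\to0$. Step $i$ of the
discrete system is assigned to the interval containing $i/n$.

\begin{lemma}\label{lem:phase}
Almost surely the following hold for all large $n$.
\begin{itemize}
\item[(i)] Neither $L^\n$ nor $U^\n$ increases in $I_0$. In a lower phase
$I_j$, the regulator $L^\n$ increases and $U^\n$ does not, and the increase
of $L$ exceeds that of $L^\n$ by $\Delta^\n_{j-1}+\Delta^\n_j$. In an upper
phase the same holds with $L$ and $U$ exchanged.
\item[(ii)] At grid times in $(0,1)$, the process $Y^\n$ equals $0$ only in
lower phases and $1$ only in upper phases.
\end{itemize}
\end{lemma}
\begin{proof}
In $I_0$ both systems follow $x+X$. A visit to a barrier at a grid time in
$I_0\cap(0,1)$ would be a local extremum at a rational time, so there is
none.

Let $K_j$ be the total increment of $U-L$ over $I_0\cup\cdots\cup I_j$, and
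$K^\n_j$ its discrete analogue; thus $K_0=K^\n_0=0$. We proceed by
induction, assuming that $K^\n_{j-1}\to K_{j-1}$. By symmetry let $I_j$ be a
lower phase. Reflection is one-sided there, so
\begin{equation}\label{eq:K}
K_j=\inf_{I_j}(x+X)<K_{j-1}.
\end{equation}
On a short enough interval $[\tau_j,\tau_j+\delta)$ the path $x+X$ stays
below $K_{j-1}+1/2$, because $Y_{\tau_j}=0$. Its infimum there is below
$K_{j-1}$, because $L$ is active at $\tau_j$. Hence, for large $n$, $L^\n$
increases in $I_j$ before $Y^\n$ visits $1$ in $I_j$.

Suppose that such a visit occurs later, first at time $t$, and let
$s\in I_j$ be the time of the last preceding visit to $0$. Then
$X_t-X_s\ge1$, with strict inequality if $U^\n$ increases at time $t$. But
$U$ is constant on $I_j$, so
\[X_{t'}-X_s\le Y_{t'}-Y_s\le1\qquad\text{for all }t'\ge s\text{ in }I_j.\]
So $U^\n$ does not increase at $t$. Moreover $t=1$, since otherwise $X$
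would have a local maximum at a rational time. This proves (ii), and shows
that the discrete reflection is one-sided in $I_j$ as well. Therefore
\[K^\n_j=\min_{I_j\cap\Z/n}(x+X)=K_j+\Delta^\n_j\to K_j.\]
In an upper phase we get $K^\n_j=K_j-\Delta^\n_j$ in the same way. The
increases compared in (i) are $|K_j-K_{j-1}|$ and $|K^\n_j-K^\n_{j-1}|$,
and the phases alternate, so (i) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:phase}(i), for large $n$ we have $N^\n=N$, and
$\rho^\n_L>\rho^\n_U$ exactly when $I_N$ is a lower phase. In that case
summation over the phases gives
\begin{equation}\label{eq:sum}
L_1-L^\n_n=\sum_{j=1}^N\Delta^\n_j,\qquad
U_1-U^\n_n=\sum_{j=1}^{N-1}\Delta^\n_j,\qquad
Y_1-Y^\n_n=\Delta^\n_N.
\end{equation}
If $I_N$ is an upper phase, then $L$ and $U$ are exchanged and the last
error changes sign. It remains to find the limit of the $\Delta^\n_j$.

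Let $I_j$ be a lower phase. We have $x+X_{\tau_j-}\ge K_{j-1}>K_j$ if
$\tau_j>0$, and $x+X_{\tau_{j+1}}\ge K_j+1$ if $j<N$. In view
of~\eqref{eq:K}, the closure of $I_j$ has a neighbourhood $J$ in $[0,1]$
which is a rational interval and satisfies
$\inf_{J\setminus I_j}X>\inf_{I_j}X$. Let $t_j$ be the minimizer on $J$. It
lies in the closure of $I_j$ and is the limit of the grid minimizers of
$I_j$. It is positive, because $K_1<0\le x$ when the first phase is lower.
For every sufficiently short rational interval $J_j$ with $t_j$ in its
interior, $\Delta^\n_j$ eventually equals $e_n(J_j)$ computed for $-X$. For
an upper phase define $t_j$ symmetrically, as a maximizer.

We claim that, for events $B$ of positive probability,
\begin{align}
\label{eq:one}
\Delta^\n_N/a_{1/n}\ \big|\ B&\cd V
&&\text{if }B\subset\{N\ge1,\ t_N<1\},\\
\label{eq:joint}
(\Delta^\n_j/a_{1/n})_{1\le j\le k}\ \big|\ B&\cd(V_j)_{1\le j\le k}
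&&\text{if }B\subset\{N=k,\ t_1<\cdots<t_k<1\}.
\end{align}
For~\eqref{eq:joint}, split $B$ into countably many events, on each of which
the types of the phases are fixed and $J_1,\ldots,J_k$ can be taken
deterministic and disjoint. By dominated convergence it is enough to treat
one of these events. Let $f_1,\ldots,f_k$ be bounded and continuous.
Proposition~\ref{prop:sup}, applied to $X$ or $-X$ according to the type,
says that
\[f_j(e_n(J_j)/a_{1/n})\,\mathbf 1_{C_{J_j}}\to
\e f_j(V)\,\mathbf 1_{C_{J_j}}\qquad\text{weakly in }L^2.\]
These variables are uniformly bounded functions of the independent paths
$X^{J_j}$. So their product converges weakly to the product of the limits,
as one sees by testing against products $\prod_jg_j(X^{J_j})$. This
proves~\eqref{eq:joint}, and the same argument with one interval
proves~\eqref{eq:one}.

The conditions on the $t_j$ can fail only if $t_N=1$ or $t_j=t_{j+1}$ for
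some $j$. If $I_N$ is lower and $t_N=1$, then a rational interval has its
minimizer at the right end. If $I_j$ is lower and $t_j=t_{j+1}=T$, then
$T=\tau_{j+1}$ and
\[x+X_{T-}=K_j,\qquad x+X_T=1+K_{j+1}>1+K_j.\]
So $X$ jumps by more than $1$ at $T$, and then stays at or below $X_T$ for a
while. Both events have probability zero if $X$ is regular for $(0,\infty)$;
for the second, use the strong Markov property at the successive jumps
larger than $1$. Likewise, regularity for $(-\infty,0)$ excludes the
corresponding events for upper phases. Together
with~\eqref{eq:sum}--\eqref{eq:joint}, this proves the theorem, with mixing,
when $X$ is regular for both half lines.

Now let $X$ be irregular for $(0,\infty)$; the remaining case follows on
replacing $(x,X)$ by $(1-x,-X)$. By (F2), only the two events described for
lower phases can occur. We show that the extra conditions remove exactly
these events in the limit, so that~\eqref{eq:sum}--\eqref{eq:joint} apply
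again.

If $I_N$ is lower, then $Y_1=X_1-\inf_{I_N}X$, and~\eqref{eq:sum} gives
$0\le Y^\n_n\le Y_1$ and $Y^\n_n\to Y_1$. So for large $n$ the conditions
$Y^\n_n\ne0$, $Y_1\ne0$ and $t_N<1$ are equivalent.

Finally, let $x\in(0,1)$ and let $S$ be the event that the $t_j$ are
distinct. We prove that $\p(S^\n\bigtriangleup S)\to0$. By
Lemma~\ref{lem:phase}, for large $n$, a step from $Y^\n_{i-1}=0$ to
$Y^\n_i=1$ with $i<n$ leads from a lower phase to the next upper phase.
Furthermore, the visits to $1$ in $(i,n_i]$ are precisely the remaining
visits to $1$ in that upper phase. As the discrete reflection is one-sided
in each phase, $S^\n$ fails if and only if, for some lower phase $I_j$ with
$j<N$,
\begin{equation}\label{eq:bad}
\begin{gathered}
\text{the last grid point of $I_j$ is a grid minimizer of $I_j$, and}\\
\text{the first grid point of $I_{j+1}$ is the only grid maximizer of
$I_{j+1}$.}
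\end{gathered}
\end{equation}
If~\eqref{eq:bad} holds for infinitely many $n$, then $t_j=t_{j+1}$. Hence
$\p(S\setminus S^\n)\to0$.

For the converse, let $X'$ be $X$ with its jumps larger than $1$ removed,
and $\sigma=\inf\{s>0:X'_s\ge0\}$. Since $X'=X$ near $0$, irregularity and
(F1) give $\sigma>0$ a.s. Let $T$ be the time of the $l$th removed jump and
$i=\lceil nT\rceil$. As $T$ is independent of $X'$, outside an event of
probability at most $2\p(\sigma\le\delta)$ we have
\[X'_{(i+h)/n}<X'_{i/n}\quad\text{and}\quad X'_{(i-1-h)/n}>X'_{(i-1)/n}
\qquad\text{for all integers }1\le h\le\delta n,\]
the second inequality as long as $h<i$. Let $A$ be the event that $I_j$ is
lower and $t_j=t_{j+1}=T$. On $A$ the grid minimizers of $I_j$ and the grid
maximizers of $I_{j+1}$ tend to $T$, and $X-X'$ is constant on either side
of $T$ near $T$. So for large $n$ the displayed inequalities
force~\eqref{eq:bad}. Thus
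$\limsup_n\p(A\cap S^\n)\le2\p(\sigma\le\delta)$, which tends to $0$ with
$\delta$. Up to a null set, the complement of $S$ is the countable union of
the events $A$ over $j$ and $l$. Hence $\p(S^\n\setminus S)\to0$, and the
proof is complete.
\end{proof}

\section{On the distribution of $V$}\label{sec:V}
In~\cite{AI,I} the limit is written as $\inf_{i\in\Z}R_{\Upsilon+i}$. Here
$-R$ on the positive time axis is $\X$ conditioned to stay negative, $R$
read backwards on the negative axis is $\X$ conditioned to stay positive,
and $\Upsilon$ is an independent uniform variable. For monotone $\X$ one
half of $R$ is absent, and this variable and all the $\oV_m$ have the law of
$|\X_\Upsilon|$.

For non-monotone $\X$ the agreement with our $V$ can be read from the
construction of the conditioned processes in~\cite[\S3]{B93}, see
also~\cite[\S3]{IT}. It states that the distance of $\X$ below its supremum
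on $[0,m]$, with time measured from the maximizer, has the law of $R$
restricted to a random interval $H_m$, where $H_m\uparrow\mathbb R$. An
independent uniform grid shift remains independent and uniform when measured
from the maximizer. Hence
\[\oV_m\stackrel d=\min\{R_{\Upsilon+i}:i\in\Z,\ \Upsilon+i\in H_m\}
\ \downarrow\ \inf_{i\in\Z}R_{\Upsilon+i}.\]
This serves only to match the two descriptions of $V$, and was not used in
proving convergence.

The proof also gives bounds on $V$ for non-monotone $\X$.
Lemma~\ref{lem:trim} with $\eta=1$ shows that $\uV_m$ increases
stochastically in $m$. Steps 3 and 4 show that $\uV_m\cd V$ and
\[\uV_m\le_{\rm st}V\le_{\rm st}\oV_m\qquad\text{for every }m.\]
By monotone convergence, $\e\uV_m^{\,p}\uparrow\e V^p\le\infty$ for all
$p>0$. The case $p=1$, $\alpha\in(1,2)$ was left open in~\cite{AI} for lack
of uniform integrability, and was settled in~\cite{BI} by moment estimates.

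\end{document}
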